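\documentclass[1p,times,sort&compress]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Ww}{\mathbf w}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\begin{frontmatter}
\title{On the terms of reversible Christoffel factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of a theorem of Bucci, De Luca, and Zamboni: a reversible
Christoffel factorization of a Sturmian word has two or three distinct terms,
and when there are three, the longest is a product of the other two. From one
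formula for the number of 1's between two positions, we show that each term of
length at least two splits into two pieces which are the only candidates for
shorter terms. The three gap theorem is not needed, and singular words require
no separate treatment.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A natural way to compare two infinite words is to read them side by side, and to
cut both whenever the prefixes read so far are \emph{Abelian equivalent}, that
is, contain each letter equally often. If this happens infinitely many times,
the two words fall into matching blocks, and one may ask how many different
blocks appear. For Sturmian words the question was settled by Bucci, De Luca,
and Zamboni~\cite{bdz}: there are two or three blocks in each word, all of them
Christoffel words, and facing blocks are reversals of one another.

\bigskip
In this paper we give a simpler proof of their theorem. All words are over
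$A=\{0,1\}$. A finite word $x$ has length $|x|$, reversal $\wt x$, and
\emph{weight} $|x|_1$, the number of its 1's. Note that $x$ is determined by the
weights of its prefixes, and also by those of its suffixes. We write
$\{t\}=t-\fl t$ for the fractional part of a real number $t$.

An infinite word $\Ww$ is \emph{Sturmian} if, for every $n$, the number of its
factors of length $n$ is $n+1$. The \emph{height} $H(n)$ of $\Ww$ at position
$n\geq0$ is the weight of its prefix of length $n$. We recall the classical
description of Sturmian words as mechanical words.

\begin{thm}[See Morse and Hedlund~\cite{mh}, or {\cite[Theorem~2.1.13]{lothaire}}]
If $\Ww$ is Sturmian, there are an irrational $\alpha\in(0,1)$ and a real $\rho$
such that either $H(n)=\fl{n\alpha+\rho}-\fl\rho$ for all $n$, or
$H(n)=\ce{n\alpha+\rho}-\ce\rho$ for all $n$.
\end{thm}

The number $\alpha=\lim H(n)/n$ is the \emph{slope} of $\Ww$. In both cases
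$H(n)-n\alpha$ stays in a half-open interval of length 1, so that
\begin{equation}
\label{eq:bal}
\bigl|H(n)-H(c)-(n-c)\alpha\bigr|<1\qquad\text{for all }n,c\geq0\,.
\end{equation}
This inequality, with $\alpha$ irrational, is all we use about Sturmian words.

For coprime integers $0\leq r\leq m$, the lower \emph{Christoffel word} of slope
$r/m$ is the word of length $m$ whose prefix of length $j$ has weight
$\fl{jr/m}$ for each $j$; its reversal is the upper Christoffel word. We only
need the well-known fact (cf.~\cite{bersdelu}) that a Christoffel word is either
a letter or of the form $apb$, where $p$ is a palindrome and $\{a,b\}=A$.

The proof in~\cite{bdz} distinguishes cases according to the slope and the
intercepts. It obtains the lengths of the blocks from Slater's three gap
theorem~\cite{slater}, passes from lengths to words through the structure of
central words, and deals with singular words by approximation. Another route is
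offered by Mas\'akov\'a and Pelantov\'a~\cite[Theorem~4.5]{mp}, who showed that
the first return itineraries of a rotation to an interval $[0,\beta)$ lie in a
set of the form $\{R,R',RR'\}$. The blocks of two lower mechanical words are
such itineraries. Their proof follows the images of the interval through several
cases, and relies on the induced map being an exchange of at most three
intervals. A related bound for Abelian returns is due to Puzynina and
Zamboni~\cite{pz}.

We use none of these results, but we borrow two classical ideas. The indices $j$
at which $\{j\alpha\}$ is least and greatest are a standard tool in the three
distance and three gap theorems~\cite{sos,slater}. Splitting a Christoffel word
at the point of its path nearest to the line is the standard factorization of
Borel and Laubie~\cite{bl}.

\medskip
In the next section we compute the difference of heights between a cut and any
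position that is not a cut (Lemma~\ref{thm:height}). We then deduce that a single
block determines all possible shorter ones (Proposition~\ref{thm:split}), and
the result of~\cite{bdz} follows at once (Theorem~\ref{thm:main}).

\section{Comparison of Sturmian words: cuts and heights}

Following~\cite{bdz}, a \emph{reversible Christoffel (RC) factorization} of a
Sturmian word $\Ww$ is a sequence $(x_i)_{i>0}$ of Christoffel words, called its
\emph{terms}, such that
\[
\Ww=x_1x_2x_3\cdots\qquad\text{and}\qquad
\Ww':=\wt{x_1}\,\wt{x_2}\,\wt{x_3}\cdots\ \text{ is Sturmian.}
\]
Fix such a factorization, and let $H$ and $H'$ be the heights of $\Ww$ and
$\Ww'$. The positions $|x_1\cdots x_i|$, $i\geq0$, are the \emph{cuts}; all other
positions are \emph{inner}.

Exchanging $\Ww$ and $\Ww'$ gives an RC factorization with the same cuts and
with reversed terms. The normalization in the following lemma amounts to the
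observation in~\cite{bdz} that the terms are all lower or all upper Christoffel
words.

\begin{lemma}
\label{thm:height}
The words $\Ww$ and $\Ww'$ have the same slope $\alpha$. After exchanging them if
necessary, for every cut $c$ and every inner position $n$, on either side
of $c$,
\[
H(n)-H(c)=\fl{(n-c)\alpha}\,.
\]
\end{lemma}
\begin{proof}
Reversal preserves weight, so $H'=H$ at the cuts. An inner position lies inside a
term $apb$ facing $bpa$, so $H'-H=\pm1$ there.

As there are infinitely many cuts, the two slopes agree. Hence,
by~\eqref{eq:bal}, for any positions $n$ and $c$ the integers $H(n)-H(c)$ and
$H'(n)-H'(c)$ are both at distance less than 1 from $(n-c)\alpha$. They cannot
differ by 2, so $H'-H$ does not take both values $1$ and $-1$. We may therefore
assume that $H'=H+1$ at all inner positions. If now $c$ is a cut and $n$ is
inner, the two integers are $t=H(n)-H(c)$ and $t+1$, whence
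$t<(n-c)\alpha<t+1$.
\end{proof}

From now on we assume that the exchange has been made. Taking for $c$ the two
ends of a term, we obtain:

\begin{cor}
\label{thm:presuf}
If $x$ is a term and $0<j<|x|$, then the prefix of $x$ of length $j$ has weight
$\fl{j\alpha}$, and its suffix of length $j$ has weight
$-\fl{-j\alpha}=\ce{j\alpha}$.
\end{cor}

\section{Main results}

Since $\alpha$ is irrational, the numbers $\{j\alpha\}$ are pairwise distinct,
so the splitting below is well defined.

\begin{prop}
\label{thm:split}
Let $z$ be a term of length $m\geq2$. Write $z=uv$, where $|u|$ is the index that
minimizes $\{j\alpha\}$ over $0<j<m$. Then every term $y$ with $|y|\leq m$ is one
of $u$, $v$, $z$.
\end{prop}
\begin{proof}
Let $k=|y|$. If $k=m$, then by Corollary~\ref{thm:presuf} the words $y$ and $z$
have the same first $m-1$ letters and both end in 1, so $y=z$. Let then $k<m$. We
claim that
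\begin{equation}
\label{eq:key}
|y|_1=\fl{j\alpha}-\fl{(j-k)\alpha}\qquad\text{for }0<j<m,\ j\neq k\,.
\end{equation}
For $j<k$, this is Corollary~\ref{thm:presuf}, applied to the prefix of $y$ of
length $j$ and the remaining suffix. For $j>k$, let $y$ run from the cut $c$ to
the cut $c+k$, and let $z$ start at the cut $d$. The positions $n=d+j$ and $n-k$
lie inside $z$, so they are inner, and Lemma~\ref{thm:height} gives
\[
H(n)-H(c+k)=\fl{(n-k-c)\alpha}=H(n-k)-H(c)\,.
\]
Thus $|y|_1=H(n)-H(n-k)$, which is $\fl{j\alpha}-\fl{(j-k)\alpha}$ by
Corollary~\ref{thm:presuf} applied to $z$. This proves the claim.

By~\eqref{eq:bal}, the weight of $y$ is either $\fl{k\alpha}$ or $\ce{k\alpha}$.
\begin{itemize}
\item If $|y|_1=\fl{k\alpha}$, then~\eqref{eq:key} reads
$\{j\alpha\}=\{k\alpha\}+\{(j-k)\alpha\}>\{k\alpha\}$. So $k$ is the minimizing
index, that is, $k=|u|$. For $0<j\leq k$, the prefixes of length $j$ of $y$ and
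of $z$ both have weight $\fl{j\alpha}$. Hence $y=u$.

\item If $|y|_1=\ce{k\alpha}$, then~\eqref{eq:key} reads
$\{j\alpha\}=\{k\alpha\}+\{(j-k)\alpha\}-1<\{k\alpha\}$. So $k$ is the maximizing
index. For $0<j<m$ we have $|z|_1=\fl{j\alpha}+\ce{(m-j)\alpha}$, so the sum
$\{j\alpha\}+\{(m-j)\alpha\}$ does not depend on $j$. Therefore $m-k$ is the
minimizing index, that is, $k=|v|$. For $0<j\leq k$, the suffixes of length $j$
of $y$ and of $z$ both have weight $\ce{j\alpha}$. Hence $y=v$.\qedhere
\end{itemize}
\end{proof}

We can now prove the main theorem of~\cite{bdz}.

\begin{thm}
\label{thm:main}
The set $X$ of terms of any RC factorization of a Sturmian word has two or three
elements. If it has three, then $X=\{u,v,uv\}$ for some words $u$ and $v$.
\end{thm}
\begin{proof}
Reversing all terms does not affect the statement, so the exchange made in
Lemma~\ref{thm:height} is harmless. A word of irrational slope is not periodic,
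so $X$ has at least two elements. Let $Y$ be any finite subset of $X$ with at
least three elements, and let $z$ be a longest word in $Y$. As there are only two
letters, $|z|\geq2$. Proposition~\ref{thm:split} gives $Y\subseteq\{u,v,z\}$ with
$z=uv$, and so $Y=\{u,v,uv\}$. Thus $X$ has no subset with four elements, and if
$X$ has three elements we may take $Y=X$.
\end{proof}

\begin{example}
Let $\alpha=(3-\sqrt5)/2$, $H(n)=\fl{n\alpha}$, and $H'(n)=\fl{n\alpha+7/10}$.
Then
\[
\begin{array}{rl|c|c|c|c|c|c|c}
\Ww\phantom' =&001&001&01&001&00101&001&01&\cdots\\
\Ww'=&100&100&10&100&10100&100&10&\cdots
\end{array}
\]
Take $z=00101$. For $j=1,2,3,4$, the values of $\{j\alpha\}$ are approximately
$0.38$, $0.76$, $0.15$, $0.53$. The least is attained at $j=3$, so $u=001$ and
$v=01$.
\end{example}

\begin{remark}
The argument also applies directly to the comparison of any two Sturmian words
with infinitely many Abelian equivalent prefixes. Take as cuts the positions
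where $H=H'$, and as terms the blocks of $\Ww$. The slopes agree,
and~\eqref{eq:bal} with $c=0$ gives $H'-H=\pm1$ at all other positions. This
replaces the first paragraph of the proof of Lemma~\ref{thm:height}, the only
place where the form of the terms was used. Moreover, the block of $\Ww'$ facing
a term $x$ is $\wt x$: for $0<j<|x|$ its prefix of length $j$ has weight
$\fl{j\alpha}+1$, as does the suffix of $x$ of length $j$.
\end{remark}

\section{Future work}

Proposition~\ref{thm:split} restricts which terms occur, but says nothing about
their order. That order is described in~\cite{bdz} by means of Sturmian words and
three-interval exchanges, and we have not reproved those results. One may ask
whether Lemma~\ref{thm:height} shortens their proofs as well.

\end{document}
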